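# When does a symbol determine a Markov process? Two sharp thresholds for Lévy-type operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** A diffusion is determined by its generator if the coefficients are continuous and elliptic, or smooth and possibly degenerate. We find sharp counterparts of both theorems for processes with jumps.

The first theorem fails. In every dimension and for every $\alpha\in(0,2)$, there are two different Feller semigroups with the same uniformly continuous, uniformly elliptic $\alpha$-stable-like kernel. This answers a question of Bass and Tang. The exact threshold for uniqueness is a square-Dini condition.

The second theorem survives up to a sharp restriction on asymmetry. On a compact Lie group or on $\mathbb R^d$, a smooth Lévy-type symbol of order two whose skew part has order one generates a Feller semigroup, with no ellipticity assumption. Order one cannot be replaced by order $1+\varepsilon$.

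## 1. Introduction

Applebaum [A] proposed to carry over to compact Lie groups the programme of Jacob and Hoh, which constructs Markov processes from their symbols. He computed symbols of known processes, and obtained new processes under a restrictive $L^2$-symmetry assumption. Every operator satisfying the positive maximum principle (PMP) has a symbol of Lévy–Khintchine form [C, AL]. The central problem is the converse: *which such symbols determine a process?*

For diffusions there are two classical answers [SV]. One is the Stroock–Varadhan theorem for continuous elliptic coefficients. The other is the theorem of Oleinik, Freidlin and Phillips–Sarason for smooth degenerate coefficients. We treat the analogues of both.

### 1.1 Elliptic kernels

Fix $d\ge1$ and $0<\alpha<2$. Put $\delta_hu(x)=\frac12(u(x+h)+u(x-h))-u(x)$ and

$$L_Ku(x)=\int_{\mathbb R^d}\delta_hu(x)\,\frac{K(x,h)}{|h|^{d+\alpha}}\,dh .$$

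Call $K$ an *elliptic kernel* if it is Borel, even in $h$, continuous in $x$ for each $h$, and lies between two positive constants.

**Known results.** Bass and Tang [BT] proved well-posedness of the martingale problem when $K(x,h)(1+\log^+\frac1{|h|})^{1+\eta}$ is continuous in $x$, locally uniformly in $h$, for some $\eta>0$. They asked whether the logarithmic factor can be removed. Jin [Ji] obtained uniqueness under Dini continuity in $x$. Recent work such as [CKP] assumes Hölder continuity.

Known counterexamples concern diffusions with discontinuous coefficients [N], or jump kernels not comparable to a stable kernel [BBCK, KK]. Jiang and Xu [JX] recently used concentrating adjoint solutions to disprove integral Aleksandrov–Bakelman–Pucci estimates for elliptic kernels, with no continuity at $h=0$.

A *modulus* is a bounded, concave, nondecreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=\omega(0+)=0$.

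**Theorem 1.** *Let $\omega$ be a modulus.*

*(a) If $\int_0^1\omega(r)^2\,dr/r<\infty$, the martingale problem for $L_K$ is well posed for every elliptic kernel with $|K(x,h)-K(x,0)|\le\omega(|h|)$. More generally, it is well posed whenever there is a continuous function $\kappa$ such that, for every $y$,*

$$\lim_{x\to y}\int_{|h|\le1}\big|K(x,h)-K(y,h)-\kappa(x)+\kappa(y)\big|^2\frac{dh}{|h|^d}=0. \tag{1}$$

*(b) If $\int_0^1\omega(r)^2\,dr/r=\infty$, there is an elliptic kernel $K$ with the following properties.*

- *It is uniformly continuous on $\mathbb R^d\times\mathbb R^d$, $2\pi$-periodic in $x$ and radial in $h$, and $|K(x,h)-1|\le\omega(|h|)$.*
- *The symbol of $L_K$ is $C^\infty$ in $x$.*
- *Both on $\mathbb R^d$ and on $\mathbb T^d$, two different conservative Feller semigroups have generators extending $(L_K,C_c^\infty)$.*
- *The martingale problem on $\mathbb R^d$ has more than one solution from every starting point.*

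*(c) Well-posedness holds for all elliptic kernels with joint modulus of continuity $O((\log\frac1r)^{-\gamma})$ if and only if $\gamma>\frac12$.*

Part (b) answers the Bass–Tang question negatively. For even kernels, (1) with $\kappa=0$ lowers their exponent from $1+\eta$ to $\frac12+\eta$.

### 1.2 Smooth symbols without ellipticity

Let $G$ be a compact Lie group of dimension $d$, or $G=\mathbb R^d$, with a bi-invariant metric. Let $X_j$ and $Y_j$ be orthonormal frames of left- and right-invariant vector fields respectively. Put $\Delta=\sum Y_j^2$ and $\Lambda=(1-\Delta)^{1/2}$. Write $\langle\pi\rangle$ for the eigenvalue of $\Lambda$ on $\pi\in\widehat G$.

If $A:C_c^\infty(G)\to C_0(G)$ satisfies the PMP, then by [C, AL] we have $Au(x)=(L_xu)(x)$, where

$$\begin{aligned}L_zu(x)={}&-c(z)u(x)+b^i(z)X_iu(x)+a^{ij}(z)X_iX_ju(x)\\&+\int\big(u(xh)-u(x)-\ell^i(h)X_iu(x)\big)\,\nu(z,dh).\end{aligned}\tag{2}$$

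Here $c\ge0$, the matrix $a$ is positive semidefinite, and $\nu(z,\cdot)$ is a Lévy measure. The functions $\ell^i\in C_c^\infty(G)$ are canonical coordinates near $e$, chosen with $\ell^i(h^{-1})=-\ell^i(h)$. As in [A], the symbol is $\sigma(z,\pi)=(L_z\pi)(e)$. On $\mathbb R^d$ it equals $-q(z,\xi)$, where $q$ is the usual negative definite symbol.

**Known results.** The general generation theorems of Jacob [Ja], Hoh [H] and Kallsen–Krühner [KK] bound $\operatorname{Re}q$ from below, and the $x$-derivatives of $q$ from above, in terms of one reference Lévy exponent. Degenerate symbols have been treated under additional structure. Examples are a Lipschitz stochastic equation, the decomposable symbols of Kolokoltsov [Ko], and a Fourier condition on $e^{-tq}$ in [KK]. Qualitative smoothness is not enough: uniqueness fails for $q=(1-\cos x\xi)/x^2$ [KK]. In that example each $x$-derivative costs a power of $\xi$.

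**Theorem 2.** *Let $A:C_c^\infty(G)\to C_0(G)$ satisfy the PMP, and let $N=2d+9$. Suppose that $\sigma(\cdot,\pi)\in C^N$ and that, for all $z$, $\pi$ and all words $\beta$ of length at most $N$,*

$$\|Y_z^\beta\sigma(z,\pi)\|_{\rm op}\le M\langle\pi\rangle^2,\qquad \|Y_z^\beta(\sigma-\sigma^*)(z,\pi)\|_{\rm op}\le M\langle\pi\rangle. \tag{3}$$

*Then the closure of $A$ generates a Feller semigroup, and the martingale problem for $A$ is well posed. If $G$ is compact and (3) holds for every $\beta$ with constants $M_\beta$, the semigroup preserves $C^\infty(G)$.*

For real symbols on $\mathbb R^d$, condition (3) says only that $|\partial_x^\beta q|\le M(1+|\xi|^2)$.

The theorem also applies to operators of the Courrège–Hunt form studied in [A], without $L^2$-symmetry. Let $\nu(z,dh)=j(z,h)\rho(dh)$, where $\rho$ is any symmetric Lévy measure. Suppose that $a,b,c$ and $j(\cdot,h)\ge0$ are uniformly bounded in $C^N$, and that

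$$\sup_z\int(|h|\wedge1)\,\big|Y_z^\beta\big(j(z,h)-j(z,h^{-1})\big)\big|\,\rho(dh)<\infty\qquad(|\beta|\le N),$$

where $|h|=\operatorname{dist}(h,e)$. Then (3) holds by Taylor's formula.

The second bound in (3) is sharp in the scale of powers.

**Theorem 3.** *There is an operator $A:C^\infty(\mathbb T^3)\to C^\infty(\mathbb T^3)$ satisfying the PMP and $A1=0$, with*

$$|\partial_z^\beta\sigma(z,\xi)|\le C_{\beta,\varepsilon}\langle\xi\rangle^{1+\varepsilon}\quad\text{for all }\beta\text{ and all }\varepsilon>0,$$

*such that no extension of $A$ generates a Feller semigroup. Its martingale problem has two different solutions starting from $0$.*

We have not optimised $N$. Theorem 2 does not contain the known elliptic results with skew part of order greater than one. We do not decide whether a sector condition can replace the second bound in (3).

### 1.3 Standard facts

Martingale problems are posed on $C_c^\infty$, with càdlàg paths and a cemetery state if there is killing. We use the following facts from [EK].

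- **(F1)** If $A$ is densely defined, satisfies the PMP, and $\lambda-A$ has dense range for some $\lambda>0$, then its closure generates a Feller semigroup and its martingale problem is well posed (Theorems 4.2.2 and 4.4.1). By a Neumann series, this persists under bounded perturbations that preserve the PMP.
- **(F2)** A conservative operator $C_c^\infty\to C_0$ satisfying the PMP has a solution for each initial law (Theorems 4.5.4 and 4.3.8). On a compact space, every sequence of solutions has a subsequence converging weakly to a solution (Lemma 4.5.1 and Remark 4.5.2).
- **(F3)** Uniqueness of one-dimensional marginals for all initial laws implies uniqueness (Theorem 4.4.2). Given existence, an operator that agrees near each point with a well-posed operator is well posed (Theorems 4.6.1 and 4.6.2).

## 2. Two Feller semigroups with one elliptic kernel

We prove Theorem 1(b). Two mutually singular Riesz products will be invariant for two operators whose perturbations have opposite signs. The sign can be read from the fine-scale position of $x$. This lets us merge the two operators into one.

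### Step 1. A family of kernels

Replacing $\omega$ by $\omega\wedge\frac12$, assume $\omega\le\frac12$. Let $\Psi=c_{d,\alpha}|D|^\alpha$, normalised so that $L_K=-\Psi$ when $K\equiv1$. Fix a real $\chi\in C_c^\infty((\frac12,\frac32))$ equal to $1$ on $[\frac34,\frac54]$, and put $Q_n=\chi(5^{-n}|D|)$.

The operator $\Psi Q_0$ is convolution with a real radial Schwartz function $k$ of integral zero. Put $w(h)=|h|^{d+\alpha}k(h)$. By scaling,

$$K(x,h)=1+\sum_{n\ge1}a_n(x_1)w(5^nh)\quad\text{gives}\quad L_K=-\Psi+\sum_{n\ge1}a_n(x_1)\Psi Q_n. \tag{4}$$

We have $|w(h)|\le C\min(|h|^{d+\alpha},|h|^{-1})$ and $d+\alpha>1$. Concavity gives $\omega(5^{-n})\le\omega(|h|)\max(1,(5^n|h|)^{-1})$. Hence

$$\sum_n|w(5^nh)|\le C,\qquad\sum_n\omega(5^{-n})|w(5^nh)|\le C\omega(|h|).$$

Put $\varepsilon_n=c_0\omega(5^{-n})$ with $c_0\in(0,1]$ small. Then $\varepsilon_n\downarrow0$ and $\sum\varepsilon_n^2=\infty$.

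For any real trigonometric polynomials with $|a_n|\le2\varepsilon_n$, the kernel (4) satisfies $|K-1|\le\omega(|h|)$. The terms with $n>J$ sum to $O(\varepsilon_J)$ uniformly, so $K$ is uniformly continuous. The symbol

$$q(x,\xi)=c_{d,\alpha}|\xi|^\alpha\Big(1-\sum_na_n(x_1)\chi(5^{-n}|\xi|)\Big)$$

is smooth in $x$, since at most one term of the sum is nonzero for each $\xi$.

### Step 2. Reading the sign

In Steps 2 and 3 write $x$ for $x_1$, and use normalised measure on the torus. Let

$$p_m^\pm(x)=\prod_{j=1}^m(1\pm\varepsilon_j\cos5^jx),\qquad p_0^\pm=1.$$

An integer has at most one representation $\sum e_j5^j$ with $e_j\in\{0,\pm1\}$. So the $p_m^\pm$ are probability densities, and each Fourier coefficient is eventually constant in $m$. They converge weakly to probability measures $\mu^\pm$ on $\mathbb T^d$.

For every $n$, the measure $\mu^\pm$ is the positive function $p_n^\pm$ times a probability measure of period $2\pi/5^{n+1}$ in $x$. It is uniform in the other coordinates. Thus both measures have full support.

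We use the familiar singularity argument for Riesz products [P]. Under $\mu^\pm$, the functions $\cos5^jx$ have means $\pm\varepsilon_j/2$. They are uncorrelated, since the product of two distinct ones has mean $\varepsilon_i\varepsilon_j/4$. Set

$$V=\sum_{j=n+1}^m\varepsilon_j^2,\qquad Z=\frac2V\sum_{j=n+1}^m\varepsilon_j\cos5^jx.$$

Then $Z$ has mean $\pm1$ and variance at most $4/V$. Its truncation $Z_{n,m}$ to $[-1,1]$ therefore satisfies

$$\int|Z_{n,m}\mp1|\,d\mu^\pm\le2V^{-1/2}. \tag{5}$$

Let $m(n)$ be the least $m$ with $V\ge400$. Let $g$ be a Fejér mean of $Z_{n,m(n)}$ within uniform distance $\frac1{10}$ of it, and put $s^\pm=\int g\,d\mu^\pm$. Then $|g|\le1$ and $\pm s^\pm\in[\frac45,1]$. The real trigonometric polynomial

$$g_n=\frac{2g-s^+-s^-}{s^+-s^-}$$

satisfies

$$|g_n|\le2,\qquad\operatorname{spec}g_n\subset5^{n+1}\mathbb Z,\qquad\int g_n\,d\mu^\pm=\pm1,\qquad\operatorname{Lip}g_n\le5^{m(n)}. \tag{6}$$

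We define $K$ by (4) with

$$a_n(x)=\varepsilon_n\cos(5^nx)\,g_n(x),$$

and write $L=L_K$.

### Step 3. Two approximations with explicit invariant measures

**Lemma 4.** *Let $1\le n\le m$. If $g$ is a trigonometric polynomial with spectrum in $5^{n+1}\mathbb Z$ and $\int gp_m^\pm=\pm1$, then*

$$Q_n\big(\varepsilon_n\cos(5^nx)\,g\,p_m^\pm\big)=p_n^\pm-p_{n-1}^\pm.$$

*Proof.* Write $p_m^\pm=p_n^\pm r$. The spectrum of $gr$ lies in $5^{n+1}\mathbb Z$, and that of $p_n^\pm$ lies in $|k|<\frac545^n$. Hence $\int gr=\int gp_m^\pm=\pm1$.

The nonconstant terms of $gr$ move the spectrum of $\cos(5^nx)p_n^\pm$ into $|k|>\frac{11}45^n$, where $Q_n$ vanishes. So we may replace $gr$ by $\pm1$. Finally,

$$\cos(5^nx)p_n^\pm=\cos(5^nx)p_{n-1}^\pm\pm\tfrac12\varepsilon_n\big(1+\cos(2\cdot5^nx)\big)p_{n-1}^\pm.$$

The spectrum of $p_{n-1}^\pm$ lies in $|k|<\frac145^n$. So $Q_n$ fixes the first term and annihilates the second. ∎

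Given $J$, choose $m=m_J\ge J$ so large that $\int g_np_m^\pm=\pm1$ for all $n\le J$. This is possible because the Fourier coefficients stabilise. Define $L_J^\pm$ by (4), with coefficients $a_n$ for $n\le J$, $\pm\varepsilon_n\cos5^nx$ for $J<n\le m$, and $0$ for $n>m$.

Summing Lemma 4 over $n\le m$ gives

$$(L_J^\pm)^*p_m^\pm=-\Psi p_m^\pm+\Psi(p_m^\pm-1)=0\quad\text{on }\mathbb T^d. \tag{7}$$

The kernels of $L_J^\pm$ converge uniformly to $K$. Hence $L_J^\pm u\to Lu$ uniformly for $u\in C_b^2$.

### Step 4. Passing to the limit

Each $L_J^\pm$ satisfies the PMP and is a bounded perturbation of $-\Psi$. By (F1), its closure generates a Feller semigroup on $\mathbb R^d$ and on $\mathbb T^d$. Denote the resolvents by $R_\lambda^{J,\pm}$.

The Hölder estimate of Caffarelli and Silvestre [CS, Theorem 12.1] gives

$$\|u\|_{C^\vartheta}\le C(\|u\|_\infty+\|L_{K'}u\|_\infty)$$

for $u\in C_b^2$ and every even kernel $\frac12\le K'\le\frac32$. Here $C$ and $\vartheta>0$ depend only on $d$ and $\alpha$. By closure,

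$$\|R_\lambda^{J,\pm}f\|_{C^\vartheta}\le C_\lambda\|f\|_\infty. \tag{8}$$

On $\mathbb R^d$, let $u$ be a rescaled bump function supported in $B(x,r)$, with $0\le u\le1=u(x)$. Then $|L_J^\pm u|\le Cr^{-\alpha}$. The identity $R_\lambda^{J,\pm}(\lambda-L_J^\pm)u=u$ yields

$$\lambda R_\lambda^{J,\pm}(x,B(x,r))\ge1-Cr^{-\alpha}/\lambda. \tag{9}$$

By cutting off and bounded convergence, the same identity holds for smooth periodic $u$. So the resolvent kernel on $\mathbb R^d$, applied to periodic functions, gives the resolvent on $\mathbb T^d$.

By (8), (9), Arzelà–Ascoli and a diagonal argument, there is a subsequence along which $R_\lambda^{J,\pm}f\to R_\lambda^\pm f$ uniformly. This holds for all $\lambda>0$ and all $f$ in $C_0(\mathbb R^d)$ or $C(\mathbb T^d)$. The limits are positive and satisfy the resolvent equation. Moreover $\|\lambda R_\lambda^\pm\|\le1$ and

$$R_\lambda^\pm(\lambda-L)u=u\qquad(u\in C_c^\infty).$$

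In particular their ranges are dense. By the Hille–Yosida theorem they are resolvents of Feller semigroups whose generators extend $L$.

By (9) these semigroups are conservative, and the kernels on $\mathbb R^d$ still induce those on $\mathbb T^d$. Estimate (8) passes to the limit, and (7) gives

$$\int R_1^\pm f\,d\mu^\pm=\int f\,d\mu^\pm\qquad(f\in C(\mathbb T^d)). \tag{10}$$

### Step 5. The limits differ

By (5), the functions $f_m=\frac12(1+Z_{0,m})$ take values in $[0,1]$ and satisfy $\mu^+(f_m)\to1$ and $\mu^-(f_m)\to0$.

Suppose $R_1^+=R_1^-$ on $\mathbb T^d$. By (8), a subsequence of $R_1^+f_m$ converges uniformly to a continuous $u$ with $0\le u\le1$. By (10), $\mu^+(u)=1$ and $\mu^-(u)=0$. Both measures have full support, so $u\equiv1$ and $u\equiv0$, a contradiction. Thus the semigroups differ on $\mathbb T^d$, and hence on $\mathbb R^d$.

Now fix $x\in\mathbb R^d$. Choose $f\in C_0$ for which the open set $U=\{R_1^+f>R_1^-f\}$ is nonempty. Choose a nonzero $u\ge0$ in $C_c^\infty(U\setminus\{x\})$. Then $Lu>0$ off $U$. If $R_1^+(x,U)=0$, we would have

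$$0=u(x)=R_1^+(u-Lu)(x)<0.$$

So the $+$ process started at $x$ lies in $U$ at some time $t$ with positive probability. Follow this process until time $t$, and then continue with either semigroup. Both choices solve the martingale problem. They give different expectations to $1_U(X_t)\int_0^\infty e^{-s}f(X_{t+s})\,ds$. This proves Theorem 1(b). ∎

## 3. Uniqueness under the square-Dini condition

### Proof of Theorem 1(a)

The first assertion follows from the second with $\kappa(x)=K(x,0)$, by dominated convergence. Assume (1). Existence follows from (F2).

Fix $y$ and $p>\max(2,d/\alpha)$. Let $L_0$ be the Lévy generator with kernel $K(y,\cdot)$. We use two published inequalities:

$$\|\Psi u\|_p\le C\|L_0u\|_p,\qquad\|\mathcal Du\|_p\le C(\|u\|_p+\|\Psi u\|_p),$$

where

$$\mathcal Du(x)=\Big(\int_{|h|\le1}\frac{|\delta_hu(x)|^2}{|h|^{d+2\alpha}}\,dh\Big)^{1/2}.$$

The first is the multiplier theorem of Bañuelos and Bogdan [BB, Theorem 1], applied with the bounded even function $1/K(y,\cdot)$. The second is Stein's inequality [S, Ch. V, §§6.12–6.13].

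For $f\in C_c^\infty$ and $\lambda\ge1$, let $u=(\lambda-L_0)^{-1}f$. All derivatives of $u$ lie in $C_0$. Since $\lambda\|u\|_p\le\|f\|_p$, we have $\|L_0u\|_p\le2\|f\|_p$. The two inequalities and Sobolev embedding give

$$\|u\|_\infty+\|\Psi u\|_p+\|\mathcal Du\|_p\le C\|f\|_p, \tag{11}$$

with $C$ independent of $\lambda$.

By (F3) we may replace $K(x,h)$ by $K(\Pi x,h)$, where $\Pi$ is the nearest-point projection onto a small closed ball about $y$. Given $\eta\in(0,1)$, condition (1) and Cauchy–Schwarz let us choose the ball so that

$$|(L_K-L_0)u|\le Sf:=\eta|\Psi u|+\eta\mathcal Du+C\int_{|h|>1}\frac{|\delta_hu|}{|h|^{d+\alpha}}\,dh.$$

The map $S$ commutes with translations, and $\|Sf\|_p\le C(\eta+\lambda^{-1})\|f\|_p$. Take $\eta$ small and $\lambda$ large, so that $\|Sf\|_p\le\frac12\|f\|_p$.

Let $X$ be any solution with initial law $\nu_0$, and put $m(f)=\mathbb E\int_0^\infty e^{-\lambda t}f(X_t)\,dt$. The martingale property extends to $u$ by approximation in $C^2$. It gives

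$$m(f)=\nu_0(u)+m\big((L_K-L_0)u\big). \tag{12}$$

Thus $|m(f)|\le C\|f\|_p+m(Sf)$. Apply this to translates of $f$ and average against a nonnegative mollifier. The mollified measure $m_\epsilon$ lies in $L^{p'}$ and satisfies

$$|m_\epsilon(f)|\le C\|f\|_p+m_\epsilon(Sf)\le\big(C+\tfrac12\|m_\epsilon\|_{p'}\big)\|f\|_p.$$

Hence $\|m_\epsilon\|_{p'}\le2C$, and so $m\in L^{p'}$.

If $m'$ comes from another solution with initial law $\nu_0$, then (12) gives $\|m-m'\|_{p'}\le\frac12\|m-m'\|_{p'}$. Thus $m=m'$ for all large $\lambda$. By Laplace inversion and right continuity, the marginals agree. Now (F3) finishes the proof. ∎

### Proof of Theorem 1(c)

For $\gamma>\frac12$, apply (a).

For the converse, use Section 2 with $\omega(r)=(\log\frac1r)^{-1/2}$ near $0$. Then $\varepsilon_n\asymp n^{-1/2}$, so $m(n)\le C_1n$. The function $w$ is Lipschitz. By (6), the first $J$ terms in (4) therefore have joint Lipschitz constant $O(5^{C_1J})$. The remaining terms sum to $O(J^{-1/2})$.

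Taking $5^{C_1J}\asymp r^{-1/2}$ shows that $K$ has joint modulus $O((\log\frac1r)^{-1/2})$. This is a counterexample for every $\gamma\le\frac12$. ∎

## 4. Generation without ellipticity

We prove Theorem 2 by an energy estimate in the spirit of Oleinik [O]. No regularity in the frequency variable is assumed, so a symbolic calculus is not available. Instead, positivity bounds *double* commutators, and an interpolation argument then bounds single ones.

Write $\|u\|_r=\|\Lambda^ru\|_{L^2}$, and $\|T\|_{r\to t}$ for the operator norm from $H^r$ to $H^t$. For an integer $s\ge0$ we use the equivalent inner product

$$(u,v)_s=\sum_{|\gamma|\le s}\langle Y^\gamma u,Y^\gamma v\rangle=\sum_{k\le s}\langle(-\Delta)^ku,v\rangle,$$

where $\gamma$ runs over words.

A left-invariant Fourier multiplier $T$ commutes with $\Lambda$ and with every $Y_j$. By Plancherel, $\|T\|_{r\to0}=\sup_\pi\langle\pi\rangle^{-r}\|\sigma_T(\pi)\|_{\rm op}$. Its adjoint has symbol $\sigma_T^*$.

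### 4.1 Commutators

By (3) and Sobolev embedding, $|L_zf(e)|\le C\|f\|_{d+2}$. Apply this to a cutoff equal to $1$ near $e$, to $\sum(\ell^i)^2$, and to each $\ell^i$. It follows that

$$\sup_z\Big(c(z)+|b(z)|+|a(z)|+\int(|h|^2\wedge1)\,\nu(z,dh)\Big)<\infty. \tag{13}$$

For real $\varphi\in C_c^\infty$, formula (2) gives

$$[[L_z,\varphi],\varphi]u(x)=2a^{ij}(z)(X_i\varphi\,X_j\varphi\,u)(x)+\int(\varphi(xh)-\varphi(x))^2u(xh)\,\nu(z,dh).$$

By (13) and Minkowski's inequality,

$$\|[[L_z,\varphi],\varphi]\|_{0\to0}\le C\|\varphi\|_{C^1}^2. \tag{14}$$

The next lemma is an operator version of Landau's inequality.

**Lemma 5.** *Let $T$ be a left-invariant Fourier multiplier with $\|T\|_{2\to0}\le\epsilon\le1$. Suppose $\|[[T,\varphi],\varphi]\|_{0\to0}\le\|\varphi\|_{C^1}^2$ for all real $\varphi\in C_c^\infty$. Then, for such $\varphi$,*

$$\|[T,\varphi]\|_{1\to0}\le C\sqrt\epsilon\,\|\varphi\|_{C^3}.$$

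*Proof.* Let $P_j=1_{[2^j,2^{j+1})}(\Lambda)$ for $j\ge0$, and put $S=[T,\varphi]$.

First suppose $\|\varphi\|_{C^2}\le1$. The family $F(t)=e^{-it\varphi}Te^{it\varphi}$ satisfies

$$F'(0)=iS,\qquad F''(t)=-e^{-it\varphi}[[T,\varphi],\varphi]e^{it\varphi}.$$

If $u=P_ju$ and $0<t\le2^j$, then $\|e^{it\varphi}u\|_2\le C4^j\|u\|_0$. Taylor's formula gives

$$t\|Su\|_0\le\|F(t)u\|_0+\|Tu\|_0+\tfrac12t^2\|u\|_0\le C(\epsilon4^j+t^2)\|u\|_0.$$

Take $t=\sqrt\epsilon\,2^j$. By homogeneity, for every $\varphi$,

$$\|[T,\varphi]P_j\|_{0\to0}\le C\sqrt\epsilon\,2^j\|\varphi\|_{C^2}. \tag{15}$$

Now let $\|\varphi\|_{C^3}\le1$. The identity $Y_kS=SY_k+[T,Y_k\varphi]$ and (15) give $\|SP_j\|_{0\to1}\le C\sqrt\epsilon\,4^j$.

The adjoint $T^*$ satisfies the same hypotheses as $T$, and $S^*=-[T^*,\varphi]$. So (15) also gives $\|P_iS\|_{0\to0}\le C\sqrt\epsilon\,2^i$. Together these yield

$$\|P_iSP_j\|_{0\to0}\le C\sqrt\epsilon\,\min(2^i,2^{2j-i})=C\sqrt\epsilon\,2^j2^{-|i-j|}.$$

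Schur's test completes the proof. ∎

### 4.2 The energy estimate

Put $s=d+3$. All functions in the rest of this section are real.

**Proposition 6.** *Let $\theta\ge0$ be smooth and supported in the interior of a coordinate cube. Then $\theta A$ is bounded from $H^{r+2}$ to $H^r$ for integers $0\le r\le s$, and*

$$(\theta Au,u)_s\le C\|u\|_s^2\qquad(u\in C_c^\infty).$$

*On $\mathbb R^d$ the constants are uniform over translates of $\theta$.*

*Proof.* **Separation of variables.** Expand $z\mapsto\theta(z)\sigma(z,\pi)$ in the real trigonometric basis $(e_k)_{k\in\mathbb Z^d}$ of the cube. Let $\varphi_k$ be $e_k$ times a fixed cutoff that is supported in the cube and equals $1$ on $\operatorname{supp}\theta$. Then

$$\theta A=\sum_k\varphi_kT_k,\qquad T_k=\int e_k(z)\theta(z)L_z\,dz,\qquad\|\varphi_k\|_{C^r}\le C_r\langle k\rangle^r.$$

Integration by parts and (3) give

$$\|T_k\|_{2\to0}+\|T_k-T_k^*\|_{1\to0}\le C\langle k\rangle^{-N}. \tag{16}$$

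Since $N>d+s$, the series converges absolutely in the norms $\|\cdot\|_{r+2\to r}$ for $r\le s$. This proves the boundedness claim.

The operators $T_k$ and $T_k^*$ inherit (14), uniformly in $k$. Lemma 5, applied to a fixed multiple of $T_k^*$, gives

$$\|[T_k^*,\psi]\|_{1\to0}\le C\langle k\rangle^{-N/2}\|\psi\|_{C^3}. \tag{17}$$

**The $L^2$ estimate.** By (2), $2vAv\le A(v^2)$ pointwise. Hence

$$2\langle\theta Av,v\rangle\le\int\theta A(v^2)=\sum_k\langle v^2,T_k^*\varphi_k\rangle\le C\|v\|_0^2. \tag{18}$$

Here we used that $\|T_k^*\varphi_k\|_\infty\le C\langle k\rangle^{d+2-N}$, which is summable.

**Derivatives.** Fix a word $\gamma$ with $|\gamma|\le s$. Let $v_i$ be obtained from $Y^\gamma u$ by deleting the $i$th letter. The Leibniz rule gives

$$Y^\gamma(\varphi_kT_ku)=\varphi_kT_kY^\gamma u+\sum_i(Y_{\gamma_i}\varphi_k)T_kv_i+E_k.$$

We pair this with $Y^\gamma u$ and sum over $k$.

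The first terms sum to $\langle\theta AY^\gamma u,Y^\gamma u\rangle$, which is bounded above by (18). In $E_k$ at most $s-2$ derivatives fall on $u$. Thus $\|E_k\|_0\le C\langle k\rangle^{s-N}\|u\|_s$, which is summable.

For a middle term, write $Y=Y_{\gamma_i}$, $v=v_i$, $\psi=Y\varphi_k$ and $B=\psi T_k$. Commuting vector fields gives $Y^\gamma u=Yv+w$, where $\|v\|_1+\|w\|_1\le C\|u\|_s$. Since $\|T_k\|_{1\to-1}=\|T_k\|_{2\to0}$,

$$|\langle Bv,w\rangle|+|\langle(Y\psi)T_kv,v\rangle|\le C\langle k\rangle^{3-N}\|u\|_s^2.$$

Using $Y^*=-Y$ and $YB=BY+(Y\psi)T_k$, we obtain

$$2\langle Bv,Yv\rangle=\langle(B-B^*)v,Yv\rangle-\langle(Y\psi)T_kv,v\rangle.$$

Finally, $B-B^*=\psi(T_k-T_k^*)-[T_k^*,\psi]$. By (16) and (17),

$$\|B-B^*\|_{1\to0}\le C\langle k\rangle^{4-N/2}=C\langle k\rangle^{-d-1/2}.$$

So each middle term contributes at most $C\langle k\rangle^{-d-1/2}\|u\|_s^2$, which is summable. ∎

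### 4.3 Proof of Theorem 2

Take a smooth partition of unity $(\theta_j)$ by functions as in Proposition 6. If $G$ is compact, take it finite and put $\psi_j=1$. If $G=\mathbb R^d$, take lattice translates of one function. In that case let $\psi_j$ be the corresponding translates of a cutoff, with $0\le\psi_j\le1$ and $\psi_j=1$ near $\operatorname{supp}\theta_j$.

Put $A'u=\sum_j\theta_jA(\psi_ju)$. This operator maps $C_c^\infty$ to $C_0$ and satisfies the PMP. The difference

$$(A-A')u(x)=\sum_j\theta_j(x)\int(1-\psi_j(xh))\,u(xh)\,\nu(x,dh)$$

extends to a bounded operator on $C_0$, by (13). By (F1), it suffices to show that $\lambda-A'$ has dense range for some $\lambda>0$.

By Proposition 6 and bounded overlap, $A'$ is bounded from $H^{r+2}$ to $H^r$ for $r\le s$, and

$$(A'u,u)_s=\sum_j(\theta_jA(\psi_ju),\psi_ju)_s\le C_s(u,u)_s.$$

By density this holds for all $u\in H^{s+2}$.

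Fix $\lambda>C_s$ and $f\in H^s$. Let $\Pi_R=1_{[1,R]}(\Lambda)$, an orthogonal projection for $(\cdot,\cdot)_s$. The Lax–Milgram lemma on its range gives $u_R=\Pi_Ru_R$ with

$$\lambda u_R-\Pi_RA'u_R=\Pi_Rf,\qquad(u_R,u_R)_s^{1/2}\le\frac{(f,f)_s^{1/2}}{\lambda-C_s}.$$

A weak limit point $u\in H^s$ as $R\to\infty$ satisfies the same bound, and $(\lambda-A')u=f$ in $L^2$.

Choose $u_n\in C_c^\infty$ converging to $u$ in $H^s$, and hence in $C_b^2$. By (13), the functions $(\lambda-A')u_n$ converge uniformly. They also converge to $f$ in $L^2$, so the uniform limit is $f$. Since $H^s$ is dense in $C_0$, the range is dense.

Finally, let $G$ be compact and let (3) hold for all $\beta$. Then $A'=A$, and the argument works for every $s\ge d+3$. The resolvent bound and Euler's formula show that the semigroup is bounded by $e^{C_st}$ on $H^s$ with the inner product $(\cdot,\cdot)_s$. So it preserves $C^\infty(G)$. ∎

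## 5. Sharpness of the bound on the skew part

We prove Theorem 3. A wave of frequency $F$ does not feel jumps of length $2\pi/F$, but it does feel their compensating drift. If the jump rate depends on a second coordinate, this drift creates a much higher frequency in that coordinate. We repeat the mechanism infinitely often in finite time.

### The operator

Use coordinates $z=(t,x_1,x_2)$ on $\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$. The indices of the coordinates $x_n$ and of the unit vectors $e_n$ are read modulo $2$.

Choose $0\le\chi\in C_c^\infty((1,2))$ with integral $1$, and put $\chi_n(t)=2^n\chi(2^nt)$. Choose a smooth periodic function $a$ with $0\le a\le2$ and $a(y)=1+y$ for $|y|\le\frac12$.

For a large integer $n_0\ge2$, set $F_{n_0-1}=0$ and, for $n\ge n_0$,

$$F_n=2^{n^2},\qquad h_n=\frac{2\pi}{F_n},\qquad r_n=\frac{F_{n+1}-F_{n-1}}{2\pi}.$$

For every $k$ and every $\varepsilon>0$,

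$$\sum_n2^{kn}r_nh_n^{1+\varepsilon}\le C\sum_n2^{(k+2)n-\varepsilon n^2}<\infty. \tag{19}$$

Take $n_0$ so large that $h_n\le\frac14$ and $\sum_{n\ge n_0}r_nh_n^2\le\frac1{64}$. Define

$$Af=\partial_tf+\sum_{n\ge n_0}\chi_n(t)\,a(x_{n+1})\,r_n\big[f(t,x-h_ne_n)-f(t,x)+h_n\partial_{x_n}f(t,x)\big].$$

For $0<\varepsilon\le1$ we have $|e^{-iy}-1+iy|\le2|y|^{1+\varepsilon}$. So (19) gives the stated symbol bounds, and $A$ preserves $C^\infty$. Clearly $A$ satisfies the PMP and $A1=0$.

### A conserved phase

For $0<t\le3$ and $|x|\le\frac34$, put

$$\Phi(t,x)=F_{n_0}x_{n_0}+\sum_{n\ge n_0}2\pi r_n(1+x_{n+1})\int_t^3\chi_n,\qquad u=e^{i\Phi}.$$

The sum is locally finite. For $t\in(2^{-n},2^{1-n})$, telescoping shows that the coefficient of $x_n$ in $\Phi$ is exactly $F_n$. On that interval,

$$u(t,x-h_ne_n)=u(t,x),\qquad h_n\partial_{x_n}u=2\pi iu,$$

$$\partial_tu=-2\pi i\,r_n(1+x_{n+1})\chi_n(t)\,u.$$

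Therefore $Au=0$ for $0<t<3$ and $|x|\le\frac12$. For $t\ge1$, the real part of $u$ equals $f(z):=\cos(F_{n_0}x_{n_0})$, which is a smooth function on $\mathbb T^3$.

### Consequences for solutions

Let $Z=(T,X)$ be any solution started at $(t,x)$, with $0<t\le\frac12$ and $|x|\le\frac18$. The process $e^{i(T_s-s)}$ is a martingale of modulus one, so it is constant. Thus $T_s=t+s$.

Let $\tau$ be the exit time of $X$ from $\{|x|<\frac12\}$. Choose a smooth nonnegative function of $x$ that equals $|x|^2$ for $|x|\le\frac34$ and is at least $\frac14$ elsewhere. On $\{|x|\le\frac12\}$, its image under $A$ is at most $2\sum\chi_n(t)r_nh_n^2$. Optional stopping gives

$$\mathbb P(\tau\le2)\le4\Big(|x|^2+2\sum r_nh_n^2\Big)<\tfrac14.$$

Next extend $\operatorname{Re}u$ from $[t,3]\times\{|x|\le\frac34\}$ to a smooth function $v$ on $\mathbb T^3$ with $|v|\le1$. Then $\mathbb Ev(Z_{s\wedge\tau})=\operatorname{Re}u(t,x)$ for $s\le2$. For $s\in[1,2]$ we have $v(Z_{s\wedge\tau})=f(Z_s)$ on $\{\tau>2\}$. Hence

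$$|\mathbb Ef(Z_s)-\operatorname{Re}u(t,x)|\le\tfrac12\qquad(1\le s\le2). \tag{20}$$

Pick $t_n\in(2^{-n},2^{1-n})$. As $x$ runs through the segment $[0,h_n]e_n$, the value $u(t_n,x)$ runs through the unit circle. So there are points $z_n^\pm\to0$ with $u(z_n^\pm)=\pm1$.

Suppose that an extension of $A$ generates a Feller semigroup $(P_s)$. Then (20) gives $P_1f(z_n^+)\ge\frac12$ and $P_1f(z_n^-)\le-\frac12$ for large $n$. This contradicts the continuity of $P_1f$ at $0$.

Finally, by (F2) there are solutions started at $z_n^\pm$. Along subsequences they converge weakly to solutions started at $0$. The functional $\int_1^2f(Z_s)\,ds$ is bounded and continuous on Skorokhod space. By (20), its expectation is at least $\frac12$ under one limit and at most $-\frac12$ under the other. The two solutions therefore differ. ∎
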